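\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Persistence of stable relative equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in an analytic Hamiltonian system with symmetry, every
isolated Lyapunov-stable relative equilibrium persists to all nearby values
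of the momentum map, provided its momentum value has compact isotropy.
Nothing is assumed about the Hessian, the linearisation or the isotropy of
the relative equilibrium itself. More precisely, a relative equilibrium that
fails to persist is the limit of a motion in the past and of a motion in the
future. The result also holds for smooth systems under a condition of finite
type. As an application we obtain a general form of Poincar\'e's principle
that turning points of families are unstable.
\end{abstract}

\maketitle

\section{Introduction}

Relative equilibria usually come in families parametrised by the momentum,
but a family may end, and at a point with continuous isotropy it may never
begin. Montaldi and Tokieda \cite{MT} showed that neither happens at an
\emph{extremal} relative equilibrium, where the reduced Hamiltonian has a
strict local extremum. Extremality is also the classical reason for
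stability. It is not the only one, as gyroscopic stabilisation shows, and one
may ask whether persistence is due to the extremum or merely to the
stability. We prove here that, flat degeneracies apart, stability is enough.

Let a connected Lie group $G$ act properly on a symplectic manifold $M$, with
a momentum map $\Phi:M\to\fg^*$, and let $h$ be a smooth invariant
Hamiltonian. We let $G$ act on $\fg^*$ by the affine action that makes $\Phi$
equivariant. Fix a relative equilibrium $\gamma$, a point $x\in\gamma$, and
put $\mu=\Phi(x)$. Throughout, the isotropy group $G_\mu$ is assumed compact.
We call $\gamma$ \emph{isolated}, or \emph{stable}, if its image in the
reduced space $\Phi^{-1}(\mu)/G_\mu$ is an isolated, or a Lyapunov-stable,
equilibrium of the reduced flow. Thus stability is required only against
perturbations that do not change the momentum.

By \cite[Theorem 1]{MT} (see also \cite{Knop}), $x$ has an invariant
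neighbourhood $U_0$ such that $\Phi$ maps invariant open subsets of $U_0$ to
open subsets of $\Phi(U_0)$. We say that $\gamma$ \emph{persists} if for
every invariant neighbourhood $U$ of $x$ there is a neighbourhood $V$ of
$\mu$ in $\Phi(U_0)$ with the following property: $h$, and every invariant
Hamiltonian sufficiently $C^1$-close to $h$, has a relative equilibrium in
$\Phi^{-1}(\mu')\cap U$ for each $\mu'\in V$.

We say that $\gamma$ has \emph{finite type} if there are smooth invariant
functions $f_1,\dots,f_m$ and constants $c,p>0$ such that
\begin{equation}\label{eq:type}
\sum_j|\{f_j,h\}(y)|\geqslant c\,\dist(y,G_\mu\cdot x)^p
\end{equation}
for all $y\in\Phi^{-1}(\mu)$ near $x$. This means that $\gamma$ is isolated
to finite order. If $M$, its symplectic form, the action and $h$ are
analytic, then every isolated relative equilibrium has finite type
(Section~\ref{sec:model}).

\begin{Theorem}\label{thm:alternative}
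Let $\gamma$ be a relative equilibrium of finite type whose momentum value
$\mu$ has compact isotropy. If $\gamma$ does not persist, then the reduced
flow on $\Phi^{-1}(\mu)/G_\mu$ has a nonconstant trajectory that tends to
$\gamma$ as $t\to-\infty$, and one that tends to $\gamma$ as $t\to+\infty$.
\end{Theorem}

The first of these trajectories is incompatible with stability. We therefore
obtain the persistence theorem.

\begin{Theorem}\label{thm:persistence}
Every stable relative equilibrium of finite type whose momentum value has
compact isotropy persists. In particular, in an analytic system with compact
symmetry group, every isolated stable relative equilibrium persists.
\end{Theorem}

Earlier persistence theorems are of two kinds. Those of the first kind impose
conditions on the Hessian of the augmented Hamiltonian, or transversality
conditions \cite{Mo97,LS,PR,CLOR,MRO}. When the isotropy is continuous they
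generally produce particular branches, rather than relative equilibria on
every nearby level. The second kind is the theorem of \cite{MT}, which allows
any degeneracy and reaches every level, but needs an extremum.
Theorem~\ref{thm:persistence} reaches every level without an extremum and
without any condition on the linearisation. It contains the theorem of
\cite{MT} for relative equilibria of finite type, though not for the others.

Read in the other direction, Theorem~\ref{thm:alternative} is an instability
criterion. The closest result known to us is that of Brunella
\cite{Brunella}: an isolated zero of an analytic vector field on $\R^3$ is the
limit of a trajectory. It was applied to charged particles in \cite{EP}. For
systems with a potential and no gyroscopic forces, asymptotic motions are
constructed in \cite{KP} and, recently, in \cite{Yuan}. Stability alone
carries no such topological information for smooth vector fields, since from
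dimension three on a stable zero can have any index \cite{BV}.

The proof has three steps. In the local model of Section~\ref{sec:model}, we
first show that most nearby reduced spaces have positive Euler characteristic
(Section~\ref{sec:euler}). It follows that $\gamma$ persists unless, close to
$\gamma$, the reduced vector field is somewhere parallel to any given family
of outward directions (Section~\ref{sec:criterion}). We choose these
directions so that the parallel points accumulate on a solution of the
equations of motion in an ordered differential field. A theorem of
Aschenbrenner, van den Dries and van der Hoeven then leads to a real motion
(Section~\ref{sec:asymptotic}). Section~\ref{sec:turning} gives an
application, and Section~\ref{sec:counter} examines the hypotheses.

\section{Reduction to a local model}\label{sec:model}

We begin with the assertion about analytic systems. The Hilbert map of a
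representation of a compact group has as components a finite set of
homogeneous generators of the invariant polynomials. It embeds the orbit
space, and it embeds each orbit type stratum of the orbit space as a
semialgebraic submanifold \cite{Bierstone}. Take for $f_1,\dots,f_m$ the
Hilbert map of an analytic slice at $x$. Invariant Hamiltonian flows preserve
orbit types, so the left side of \eqref{eq:type} vanishes exactly at relative
equilibria. If $\gamma$ is isolated, \eqref{eq:type} is therefore
{\L}ojasiewicz's inequality. From now on the system is only assumed smooth,
and $\gamma$ has finite type with $p$ a positive integer.

As explained in \cite[Section 3]{MT}, the preimage under $\Phi$ of a slice at
$\mu$ is, near $x$, a $G_\mu$-invariant symplectic submanifold $R$. The set
$G\cdot R$ is a neighbourhood of $x$, and invariant Hamiltonian flows
restrict to Hamiltonian flows on $R$. Let $K$ be the identity component of
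$G_\mu$. After subtracting $\mu$, we regard $\Phi$ as a momentum map for $K$
on $R$ with $\Phi(x)=0$. Put $H=K_x$, choose an $H$-invariant splitting
$\fk=\fh\oplus\fm$, and let $N$ be the symplectic slice at $x$, of real
dimension $d$. Give $N$ an invariant Hermitian structure compatible with its
symplectic form, and let $\Phi_N$ be its quadratic momentum map. The
Marle-Guillemin-Sternberg normal form identifies a neighbourhood of
$K\cdot x$ in $R$ with a neighbourhood of the zero section in
\[
Y=K\times_H(\fm^*\times N),\qquad
\Phi[g,\rho,v]=\operatorname{Coad}_g\bigl(\rho+\Phi_N(v)\bigr).
\]
The manifold $Y$ is the reduction of $T^*K\times N$ by $H$.

Let $\sigma=(\sigma_1,\dots,\sigma_l):\fm^*\times N\to\R^l$ be a Hilbert map
for $H$, with $\sigma_1=|v|^2$. We view it also as a $K$-invariant map on
$Y$, and write $z_1,\dots,z_l$ for the coordinates on $\R^l$. The reduced
spaces become the closed semialgebraic sets
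\[
Y_\nu=\sigma\bigl(\Phi^{-1}(K\cdot\nu)\bigr)\subset\R^l ,
\]
and $\gamma$ becomes the origin of $Y_0$. The brackets
$\{\sigma_i,\sigma_j\}$ are invariant polynomials. Hence the Hamiltonian
vector field of $\sigma_j$ is $\sigma$-related to a polynomial vector field
$X_j$ on $\R^l$. A vector field $\sum a_jX_j$ with smooth coefficients will
be called \emph{admissible}. Its flow preserves every $Y_\nu$.

By Schwarz's theorem \cite{Schwarz}, $h=\bar h\circ\sigma$ near $K\cdot x$
for a smooth function $\bar h$. The reduced flows are those of the admissible
field $X=\sum(\partial_j\bar h)X_j$, whose zeros in $\sigma(Y)$ are the
relative equilibria. We need two facts from singular reduction \cite{SL}.
\begin{itemize}
\item[(R1)] The finitely many orbit type strata of $Y_0$ are semialgebraic
submanifolds of $\R^l$. They are symplectic, so that the $X_j$ span their
tangent spaces.
\item[(R2)] $Y_0=\sigma(\{0\}\times\Phi_N^{-1}(0))$, and the flow of $X$ on
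$Y_0$ is induced by the Hamiltonian vector field $\xi_h$ of
$\bar h(\sigma(0,v))$ on $N$. The same holds for any other function in place
of $\bar h$.
\end{itemize}

Finally we truncate the Hamiltonian. Put
\begin{equation}\label{eq:orders}
n=(d+1)p,\qquad k=2n .
\end{equation}
Replacing $\bar h$ by its Taylor polynomial of degree $k$ gives polynomial
vector fields $\hat X$ on $\R^l$ and $\hat\xi$ on $N$. Since
$\sigma(0,v)=O(|v|)$,
\begin{equation}\label{eq:taylor}
\xi_h-\hat\xi=O(|v|^k),\qquad D\xi_h-D\hat\xi=O(|v|^{k-1}).
\end{equation}
The $f_j$ in \eqref{eq:type} are smooth functions of $\sigma$, so $|X|$ is
bounded below on $Y_0$ by a multiple of $|v|^p$. As $k>p$, there are
$r_0,c>0$ such that
\begin{equation}\label{eq:lower}
|\hat X|\geqslant c\,z_1^{p/2},\qquad |X-\hat X|\leqslant\tfrac12|\hat X|
\qquad\text{on } Y_0\cap\{z_1\leqslant r_0\}.
\end{equation}
We take $r_0$ so small that this set lies in the unit ball of $\R^l$, and
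within the domain of the normal form.

\section{Euler characteristic of nearby reduced spaces}\label{sec:euler}

For $r>0$ and $\nu\in\fk^*$, put $D(\nu,r)=Y_\nu\cap\{z_1\leqslant r\}$. This
is a compact semialgebraic set. Cohomology is taken with rational
coefficients.

\begin{Lemma}\label{lem:euler}
For each $r>0$, the values $\nu$ with $\chi(D(\nu,r))>0$ are dense in
$\Phi(\{\sigma_1<r\})$.
\end{Lemma}

\begin{proof}
Let $\bar N$ be the symplectic cut of $N$ at $|v|^2=2r$. It is a complex
projective space containing the ball $|v|^2<2r$, and $\sigma_1$ extends to
the Hamiltonian of a circle action on it that commutes with $H$. Replacing
$N$ by $\bar N$ in the definition of $Y$, we get a connected Hamiltonian
$K$-manifold $\bar Y$ whose momentum map, still written $\Phi$, is proper.

By the principal cross-section theorem \cite{LMTW}, there is an open face
$\tau$ of the Weyl chamber such that $\Phi^{-1}(\tau)$ is a connected
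symplectic submanifold of $\bar Y$, the set $K\cdot\Phi^{-1}(\tau)$ is dense,
and $[K_\tau,K_\tau]$ acts trivially on $\Phi^{-1}(\tau)$. Let $L$ be the
identity component of the kernel of the action of $K_\tau$ on
$\Phi^{-1}(\tau)$. The momentum map of the torus $T=K_\tau/L$ is a submersion
on a dense open set. By Sard's theorem, the points lying over its regular
values are dense. It is therefore enough to treat a regular value
$\nu\in\tau$ which belongs to $\Phi(\{\sigma_1<r\})$.

The torus $T$ acts locally freely on $Z=\Phi^{-1}(\nu)$, and $Z/T$ is a
compact symplectic orbifold. Since $K_\tau$ is finitely covered by the
product of $L$ and a torus,
\[
H^*_{K_\tau}(Z)\simeq H^*(Z/T)\otimes H^*(BL).
\]
On the other hand, $K\times_{K_\tau}Z=\Phi^{-1}(K\cdot\nu)=K\times_HZ'$,
where
\[
Z'=\{(\nu',v)\in K\cdot\nu\times\bar N\mid \nu'|_\fh=\Phi_{\bar N}(v)\}.
\]
Thus $H^*_{K_\tau}(Z)\simeq H^*_H(Z')$. Now $Z'$ is the zero level of a
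momentum map for $H$ on the compact manifold $K\cdot\nu\times\bar N$. By
Kirwan's theorem \cite{Kirwan}, which does not require the level to be
regular, $H^*_H(K\cdot\nu\times\bar N)\to H^*_H(Z')$ is onto. (If $H$ is
disconnected, apply it to the identity component and take invariants.) The
product $K\cdot\nu\times\bar N$ has no odd cohomology, and hence no odd
equivariant cohomology. So $Z/T$ has no odd cohomology.

Consider the circle action on $Z/T$ generated by $\sigma_1$. The sum of the
odd Betti numbers of its fixed set is at most that of $Z/T$
\cite[III.10]{Bredon}, so every fixed component has positive Euler
characteristic. The fixed set is the critical set of $\sigma_1$, and
$\sigma_1$ is constant on each of its components. The set $D(\nu,r)$ is the
invariant subset $\{\sigma_1\leqslant r\}$ of $Z/T$. Its Euler characteristic
is the sum of those of the fixed components it contains, and it contains the
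minimum of $\sigma_1$.
\end{proof}

\section{A criterion for persistence}\label{sec:criterion}

We shall compare $\hat X$ with directions that point away from the origin of
$Y_0$. The usual radial direction would do for proving persistence, but we
need directions that point away from the zero sets of many polynomials at
once, at rates which reflect their relative sizes. We use the convention
$0\log0=0$.

\begin{Lemma}\label{lem:log}
Let $\cF$ be a finite set of nonzero real polynomials on $\R^l$. There is a
constant $C_\cF\geqslant1$ such that through each point $z$ of the closed
unit ball there passes a smooth curve, on which every $P\in\cF$ has constant
sign $(+,-$ or $0)$, and whose velocity $\eta$ at $z$ satisfies
\begin{equation}\label{eq:log}
|\eta|\leqslant C_\cF,\qquad
\bigl|dP_z(\eta)+P(z)\log|P(z)|\bigr|\leqslant C_\cF|P(z)|\quad(P\in\cF).
\end{equation}
\end{Lemma}

\begin{proof}
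By resolution of singularities \cite[Section 4]{BM}, there is a proper
surjective analytic map $\phi$ from a manifold onto $\R^l$ such that, in
suitable local coordinates $u$, each $P\circ\phi$ has the form $u^ae(u)$ with
$e$ nowhere zero. The preimage of the ball is covered by finitely many
compact pieces of such charts. Write $z=\phi(u)$ and take the curve
$t\mapsto\phi(u+t\dot u)$, for small $t$, where $\dot u_j=-u_j\log|u_j|$. The
signs of the $u_j$ are constant along it, and $\dot u$ is bounded. If
$P(z)=0$, then $P$ vanishes on the curve. Otherwise, at $t=0$,
\[
\frac d{dt}\log|P|=-\sum_{a_j>0} a_j\log|u_j|+O(1)=-\log|P(z)|+O(1),
\]
uniformly on each of the compact pieces.
\end{proof}

Let $\Gamma_\cF(z)$ be the set of all vectors $\eta$ satisfying
\eqref{eq:log}. It is compact and convex, and the graph of $\Gamma_\cF$ is
closed. We assume from now on that $\cF$ contains $z_1$, together with
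polynomials whose signs describe the strata of $Y_0$. For $z\in Y_0$ the
curve of Lemma~\ref{lem:log} then stays in one stratum. By (R1),
$\Gamma_\cF(z)$ contains the value at $z$ of an admissible field.

Call $r$ \emph{small for} $\cF$ if $0<r<r_0$ and $\log(1/r)>C_\cF$. In that
case \eqref{eq:log} gives $dz_1(\eta)>0$ for all $\eta\in\Gamma_\cF(z)$ and
all $z$ in the link
\[
\Lambda_r=Y_0\cap\{z_1=r\}.
\]

\begin{Proposition}\label{prop:criterion}
Let $r$ be small for $\cF$. Suppose that at no point $z\in\Lambda_r$ is
$\hat X(z)$ a positive multiple of a vector in $\Gamma_\cF(z)$. Then there is
$\varepsilon>0$ such that every invariant Hamiltonian $h'$ sufficiently
$C^1$-close to $h$ has a relative equilibrium in $D(\nu,r)$, for every
$\nu\in\Phi(\{\sigma_1<r\})$ with $|\nu|<\varepsilon$.
\end{Proposition}

\begin{proof}
We first construct an admissible field $E$ such that, on $\Lambda_r$,
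\begin{equation}\label{eq:E}
dz_1(E)>0\quad\text{and}\quad E\notin\R_{\geqslant0}\,\hat X .
\end{equation}
The construction is Cellina's \cite{Cellina}. Since $\hat X\neq0$ on
$\Lambda_r$, the conditions \eqref{eq:E} define an open set of pairs (point,
vector), and this set contains the compact graph of $\Gamma_\cF$ over
$\Lambda_r$. Choose $\delta>0$ so that it contains every pair $(z',\eta')$
with $|z'-z|<\delta$ and $\dist(\eta',\Gamma_\cF(z))<2\delta$ for some
$z\in\Lambda_r$.

For each $z\in\Lambda_r$, take an admissible field $E_z$ with
$E_z(z)\in\Gamma_\cF(z)$. Take also a radius $\delta_z<\delta$ such that, for
$z'\in\Lambda_r$ with $|z'-z|<\delta_z$, we have $|E_z(z')-E_z(z)|<\delta$
and $\Gamma_\cF(z')$ lies within $\delta$ of $\Gamma_\cF(z)$. Cover
$\Lambda_r$ by finitely many of the balls $B(z,\delta_z/2)$, and let $E$ be
obtained from the corresponding fields by a partition of unity. Given
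$z'\in\Lambda_r$, let $z$ be the centre of the largest of these balls that
contains $z'$. The centres of the other balls containing $z'$ lie within
$\delta_z$ of $z$. Hence every field that contributes to $E(z')$ has its
value within $2\delta$ of the convex set $\Gamma_\cF(z)$, and so does
$E(z')$. This proves \eqref{eq:E}.

Let $X'$ be the admissible field of $h'$. On $\sigma(Y)$ its components are
the brackets $\{\sigma_j,h'\}$, so it is close to $X$ there. By
\eqref{eq:lower} and \eqref{eq:E}, the broken line from $X'$ to $\hat X$ to
$-E$ avoids zero at every point of $\Lambda_r$. By compactness, there are
$r'<r$ and $\varepsilon>0$ such that the same is true, and $dz_1(E)>0$, on
$Y_\nu\cap\{r'\leqslant z_1\leqslant r\}$ whenever $|\nu|<\varepsilon$ and
$h'$ is close enough to $h$. Let $W$ be an admissible field which equals $X'$
for $z_1\leqslant r'$, runs along the broken line as $z_1$ increases, and
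equals $-E$ for $z_1=r$. On $D(\nu,r)$, every zero of $W$ is a zero of $X'$.

Suppose that $X'$ has no zero on $D(\nu,r)$, for some $\nu$ as in the
statement. This remains true for all nearby $\nu$, so by
Lemma~\ref{lem:euler} we may assume $\chi(D(\nu,r))>0$. The flow of $W$ maps
$D(\nu,r)$ into itself for positive time. For small positive time it has no
fixed point there, because $W$ has no zero. This contradicts Lefschetz's
fixed point theorem. (If $\Lambda_r$ is empty, the same argument applies with
$W=X'$.)
\end{proof}

\begin{Corollary}\label{cor:parallel}
If $\gamma$ does not persist, there is $r_1>0$ with the following property.
For every $\cF$ and every $r<r_1$ that is small for $\cF$, there are
$z\in\Lambda_r$ and $\lambda>0$ with $\hat X(z)\in\lambda\,\Gamma_\cF(z)$.
\end{Corollary}

\begin{proof}
Otherwise Proposition~\ref{prop:criterion} applies for arbitrarily small $r$.
Let $U$ be an invariant neighbourhood of $x$ in $M$. On $Y$ we have
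$|\rho|\leqslant|\Phi|$, so for small $r$ and $\varepsilon$ the set
$\{\sigma_1\leqslant r,\ |\Phi|<\varepsilon\}$ lies in $R\cap U\cap U_0$. The
set $U'=G\cdot\{\sigma_1<r,\ |\Phi|<\varepsilon\}$ is an invariant open
neighbourhood of $x$ in $U_0$. Hence $V=\Phi(U')$ is a neighbourhood of $\mu$
in $\Phi(U_0)$. By the proposition and equivariance, each of its points is
the momentum of a relative equilibrium in $U$. So $\gamma$ persists.
\end{proof}

\section{Asymptotic motions}\label{sec:asymptotic}

In this section we turn the points of Corollary~\ref{cor:parallel} into a
trajectory. The link between valuations and non-oscillating trajectories is
classical; see for instance \cite{CMR}. We use it in the form given by the
work of Aschenbrenner, van den Dries and van der Hoeven, which we now recall.

Consider an ordered field with a derivation $f\mapsto f'$ and a convex
valuation ring $\cO$. Write $f\preccurlyeq g$ if $f\in\cO g$, and $f\prec g$
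if $g\not\preccurlyeq f$. The field is a \emph{pre-$H$-field} if
\begin{equation}\label{eq:preH}
f>\cO\ \Longrightarrow\ f'>0,\qquad\qquad
f\preccurlyeq1,\ 0\neq g\prec1\ \Longrightarrow\ f'\prec g'/g .
\end{equation}
A \emph{Hardy field} is a field of germs at $+\infty$ of real functions that
is closed under differentiation. Its elements have eventually constant sign.
Its valuation ring consists of the bounded germs, so that $f\prec1$ means
$f\to0$. Fix a maximal Hardy field $\HH$. We need the following results, in
which \emph{$H$-closed} means Liouville closed, $\omega$-free and newtonian,
and the derivation is \emph{small} if $f\prec1$ implies $f'\prec1$. These
notions are used only through the statements below.
\begin{itemize}
\item[(H1)] Every pre-$H$-field extends to an $H$-closed field. After its
derivation is multiplied by a suitable positive element, the latter is an
$H$-closed field with small derivation \cite[Chapters 10, 14, 16]{ADH}.
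\item[(H2)] The first-order theory of $H$-closed fields with small derivation
is complete, and the structure it induces on the constants is just that of a
real closed field \cite[Section 16.6]{ADH}. The field $\HH$ is a model of
this theory, with constants $\R$ \cite{ADH2}.
\item[(H3)] Every linear differential operator over $\HH[i]$ is a product of
operators of order at most one \cite[Section 14.5]{ADH}, \cite{ADH2}.
\end{itemize}
Consider a finite system of algebraic differential equations and
inequalities, possibly including conditions $f\prec1$. By (H2), its
solvability in such a field is a semialgebraic condition on its constant
coefficients, and the condition is the same in all these fields. So if a
system with real coefficients has a solution in one of them whose constants
contain $\R$, then it has a solution in $\HH$.

\begin{Proposition}\label{prop:hardy}
If $\gamma$ does not persist, there are germs $z\in\HH^l$ and $w\in\HH$ with
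\begin{equation}\label{eq:system}
z\in Y_0,\qquad z_1>0,\qquad z\to0,\qquad w>0,\qquad z'=-w\,\hat X(z).
\end{equation}
\end{Proposition}

\begin{proof}
Write $\exp_j$ for the $j$-fold iterate of $\exp$. For each $\cF$, choose
$r_\cF<r_1$ that is small for $\cF$ and satisfies
$1/r_\cF>\exp_{|\cF|}(C_\cF)$. Let $z_\cF\in\Lambda_{r_\cF}$ and
$\lambda_\cF>0$ be given by Corollary~\ref{cor:parallel}. Take an ultrafilter
on the set of all $\cF$ which contains $\{\cF\mid\cF\supset\cF_1\}$ for each
$\cF_1$. Let $\R^*$ be the corresponding ultrapower of $\R$, with its
functions $\exp$ and $\log$, and let $z^*,\lambda,C$ be the classes of
$z_\cF,\lambda_\cF,C_\cF$. Then, for \emph{every} real polynomial $P$,
\begin{equation}\label{eq:ultra}
\bigl|(\hat XP)(z^*)+\lambda P(z^*)\log|P(z^*)|\bigr|
\leqslant\lambda C\,|P(z^*)| .
\end{equation}

Let $\cO$ be the set of $a\in\R^*$ such that $|a|\leqslant\exp_j(C)$ for some
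integer $j$. It is a convex subring, hence a valuation ring. It contains $\R$
and $C$, and it is closed under $\exp$. By the choice of $r_\cF$ we have
$0<z_1^*\prec1$. Since $|z|=O(z_1^{1/2})$ on $Y_0$ near the origin, all the
coordinates of $z^*$ are $\prec1$.

By \eqref{eq:ultra}, $P(z^*)=0$ implies $(\hat XP)(z^*)=0$. Therefore
$-\hat X$ induces a derivation on the subfield $F=\R(z^*)$ of $\R^*$.
Applying \eqref{eq:ultra} to the numerator and denominator of a nonzero
$f\in F$ gives
\[
f'/f=\lambda\,(\log|f|+\theta),\qquad|\theta|\leqslant2C .
\]
If $f>\cO$, then $\log f>\cO$, and so $f'>0$. If $f\preccurlyeq1$, then
$f\log|f|\in\cO$, and so $f'\preccurlyeq\lambda$. If $0\neq g\prec1$, then
$\log|g|\notin\cO$, and so $\lambda\prec g'/g$. This verifies
\eqref{eq:preH}: with the valuation ring $\cO\cap F$, the field $F$ is a
pre-$H$-field.

In $F$ the system \eqref{eq:system}, with $z\to0$ read as $z\prec1$, has the
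solution $z=z^*$, $w=1$. Its solvability is unaffected when the derivation is
multiplied by a positive element. By (H1) and (H2), it has a solution in
$\HH$.
\end{proof}

Proposition~\ref{prop:hardy} gives an asymptotic trajectory of the truncated
system. To return to $h$ we need to solve linear equations, with a loss of
accuracy that does not depend on the order of truncation. Fix $s\in\HH$ with
$s>0$ and $s\to0$. Then $s$ is eventually decreasing, and we may regard the
elements of $\HH$ as functions of $s$ near $0^+$. The derivation $d/ds$,
denoted by a dot, is a multiple of the original one, so (H3) holds for it.

\begin{Lemma}\label{lem:linear}
Let $A$ be a $d\times d$ matrix over $\HH$ with $A+A^T=O(s^{-p})$. There is
$C$ such that, for all small $s_0$, the equation $\dot\eta=A\eta+\psi$ has a
solution on $(0,s_0]$ that depends linearly on the continuous function $\psi$
and satisfies
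\[
|\psi|\leqslant s^{n+dp}\quad\Longrightarrow\quad|\eta|\leqslant Cs^{n+1}.
\]
\end{Lemma}

\begin{proof}
By the cyclic vector theorem and (H3), there is an invertible matrix $B$ over
$\HH[i]$ such that $\Delta=B^{-1}AB-B^{-1}\dot B$ is upper triangular. This
property survives multiplication of $B$ on the right by an invertible upper
triangular matrix. Since $\HH$ is real closed, the Gram-Schmidt process
allows us to take $B$ unitary. Then $\Delta+\Delta^*=B^*(A+A^T)B$, so the
off-diagonal entries of $\Delta$ are $O(s^{-p})$.

Consider a scalar equation $\dot\eta=a\eta+\psi$, with $a\in\HH[i]$ and
$|\psi|\leqslant s^m$. For small $s$, either $\operatorname{Re}a\leqslant m/s$
throughout or $\operatorname{Re}a\geqslant m/s$ throughout. Put
\[
\eta(s)=\int_{s_*}^s\exp\Bigl(\int_u^sa\Bigr)\psi(u)\,du,
\]
with $s_*=0$ in the first case and $s_*=s_0$ in the second. In both cases the
exponential has modulus at most $(s/u)^m$, so $|\eta|\leqslant s^m$ if
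$s_0\leqslant1$. Now solve the triangular system from the last row upwards.
Each of the $d-1$ substitutions costs a factor $O(s^{-p})$, which leaves a
solution of size $O(s^{n+p})$. Multiply by $B$ and take the real part.
\end{proof}

We can now prove Theorem~\ref{thm:alternative}.

\begin{proof}
Suppose that $\gamma$ does not persist, and let $z,w$ be as in
Proposition~\ref{prop:hardy}. Since $\HH$ is real closed, (R2) provides a
germ $y$ with values in $\Phi_N^{-1}(0)$ and coordinates in $\HH$ such that
$\sigma(0,y)=z$. It lies eventually in one orbit type stratum of $N$, as
these strata are semialgebraic. Both $y'$ and $\hat\xi(y)$ are tangent to
that stratum, and on it the kernel of the differential of $\sigma(0,\cdot)$
is the tangent space to the $H$-orbit. Hence
$y'+w\hat\xi(y)\in\fh\cdot y$.

Put $s=|y|$. Each $z_j$ is $O(s)$, so $z'=O(s')$ by l'H\^opital's rule in
Hardy fields. Together with \eqref{eq:lower} and \eqref{eq:system}, this
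shows that $b=w/|s'|$ is $O(s^{-p})$. With $s$ as the independent variable,
\[
\dot y=b\,\hat\xi(y)+\zeta y ,
\]
where $\zeta(s)\in\fh$. It is obtained by solving a linear system over $\HH$,
so its coordinates may be taken in $\HH$. We have no bound on $\zeta$, but it
acts on $N$ by a skew-symmetric matrix.

We look for a solution $u=y+\eta$ of
\begin{equation}\label{eq:true}
\dot u=b\,\xi_h(u)+\zeta u .
\end{equation}
The equation for $\eta$ is $\dot\eta=A\eta+\Psi(s,\eta)$, where
\[
A=b\,D\hat\xi(y)+\zeta,\qquad
\Psi=b\,\bigl(\xi_h(y+\eta)-\hat\xi(y)-D\hat\xi(y)\eta\bigr).
\]
Lemma~\ref{lem:linear} applies to $A$. For $|\eta|\leqslant s^n$,
\eqref{eq:orders} and \eqref{eq:taylor} give
\[
\Psi(s,0)=O(s^{k-p})=O(s^{n+dp}),\qquad
D_\eta\Psi=O\bigl(s^{-p}(s^{k-1}+s^n)\bigr)=O(s^{dp}).
\]
Compose $\eta\mapsto\Psi(\cdot,\eta)$ with the solution operator of the
lemma. In the norm $\sup_{0<s\leqslant s_0}s^{-n}|\eta|$, the resulting map
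sends the unit ball into a ball of radius $O(s_0)$, and has Lipschitz
constant $O(s_0)$. For small $s_0$ it has a fixed point. Since $n\geqslant2$,
the corresponding solution of \eqref{eq:true} satisfies $|u|\sim s$.

Let $g(s)\in H$ solve $\dot g=\zeta g$. By equivariance,
$\tilde u=g^{-1}u$ satisfies $d\tilde u/ds=b\,\xi_h(\tilde u)$. As $b>0$, it
is a reparametrised trajectory of $\xi_h$, and it tends to $0$ in the past.
This takes infinite time, because $0$ is an equilibrium of $\xi_h$. The map
$\Phi_N$ is conserved, so it vanishes on this trajectory. By (R2) we obtain a
nonconstant trajectory of the reduced flow that tends to $\gamma$ as
$t\to-\infty$. The same argument applied to $-h$ gives one that tends to
$\gamma$ as $t\to+\infty$.
\end{proof}

\begin{Remark}
The proof also counts. Suppose that $\gamma$ is stable and of finite type.
Then Proposition~\ref{prop:criterion} applies for arbitrarily small $r$, since
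otherwise the argument of this section would produce an asymptotic motion. If
$\nu$ is small, $D(\nu,r)$ is a manifold with boundary, and the relative
equilibria in it are nondegenerate, then the Poincar\'e-Hopf theorem for $W$
shows that there are at least $\chi(D(\nu,r))$ of them. For a free action,
$D(\nu,r)$ is the product of a ball and the orbit $K\cdot\nu$. For regular
$\nu$ the bound is then the order of the Weyl group of $K$, as it is for the
nondegenerate relative equilibria of \cite{Mo97}.
\end{Remark}

\section{An example: turning points}\label{sec:turning}

In his study of rotating fluid masses, Poincar\'e \cite{Poincare} introduced
the principle that stability is lost where a family of equilibria turns back.
The usual justification follows one eigenvalue of the Hessian through zero.
It requires a simple fold, and when the Hessian is already indefinite it says
nothing about nonlinear stability at the turning point. No such restriction
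is necessary.

\begin{Corollary}\label{cor:turning}
In an analytic system with compact symmetry group, let $\gamma$ be an
isolated relative equilibrium with finite isotropy and momentum $\mu$.
Suppose that some invariant neighbourhood of $\gamma$ contains no relative
equilibrium with momentum $\mu_j$, for a sequence $\mu_j\to\mu$ in $\fg^*$.
Then $\gamma$ is unstable, and is the limit in the past of a motion with
momentum $\mu$ that is not a relative equilibrium.
\end{Corollary}

\begin{proof}
As the isotropy is finite, $\Phi$ is a submersion at $x$. So $\Phi(U_0)$ is a
neighbourhood of $\mu$ in $\fg^*$, and $\gamma$ does not persist. Apply
Theorem~\ref{thm:alternative}.
\end{proof}

Take for instance the affine rigid body treated in \cite[Section 6]{MT}. The
phase space is $T^*\mathrm{SL}(3,\R)$, the group is
$\mathrm{SO}(3)\times\mathrm{SO}(3)$, and the self-gravitating potential is
analytic. The relative equilibria are the Riemann ellipsoids, and those with
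three distinct axes have finite isotropy. Every isolated stable one among
these is therefore accompanied by Riemann ellipsoids with all nearby values
of angular momentum and circulation, whether or not it is extremal. For
spheroids, whose isotropy may be continuous, Theorem~\ref{thm:persistence}
gives the same conclusion for all nearby values in $\Phi(U_0)$.

\section{Counter-examples}\label{sec:counter}

\emph{Stability cannot be replaced by nondegeneracy.} Let the circle act on
$\C^2$ with weights $1$ and $-1$, so that
$\Phi=\frac12(|v_1|^2-|v_2|^2)$, and let $h=\operatorname{Re}(v_1v_2)$. The
origin is a nondegenerate critical point of $h$, and $\Phi$ maps its
neighbourhoods onto neighbourhoods of $0$. A relative equilibrium with
velocity $\omega$ satisfies $\bar v_2=\omega v_1$ and
$\bar v_1=-\omega v_2$, which forces $v=0$. So the origin does not persist.
In agreement with Theorem~\ref{thm:alternative}, the flow is hyperbolic.

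\emph{Isolation cannot be dropped.} On $T^*S^1\times\R^2$, with coordinates
$(\theta,I,q_1,q_2)$, let $\Phi=I$ and $h=Iq_1$. The reduced flow at $I=0$ is
the identity, so every relative equilibrium there is stable. There is no
relative equilibrium with $I\neq0$.

\emph{Compactness of $G_\mu$ cannot be dropped.} The collinear relative
equilibrium of three plane vortices with vorticities $1,1,-2$ does not
persist \cite[Section 7]{MT}. Its reduced space is a single point, so it is
stable and of finite type.

We do not address here the case of smooth relative equilibria that are
isolated but not of finite type.

\end{document}
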